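\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{examp}[defi]{Example}

\newcommand{\NNZ}{\mathbb{N}_0}
\newcommand{\UC}{\mathcal{UC}}
\newcommand{\WC}{\mathcal{WC}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\pao}[2]{\langle #1 \to #2 \rangle}
\newcommand{\nosim}{\nrightarrow}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\prc}{prc_0}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rk}{r}

\title{Separating the hierarchies of CNF Knowledge\\
  Compilation, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The classes $\PC_k \subseteq \UC_k \subseteq \WC_k$ of clause-sets are target
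  languages for Knowledge Compilation, in which a larger $k$ means more expensive
  queries. Gwynne and Kullmann proved that the expense buys succinctness: for
  every $k$ there are polysize clause-sets in $\UC_{k+1}$ all of whose equivalents
  in $\WC_k$ have exponential size.

  We give a short, self-contained proof by induction on $k$. Joining two
  variable-disjoint clause-sets by one new variable moves both the upper and the
  lower bound up by one level. The argument covers the original examples, where it
  improves the lower bound $\Omega(2^h/\sqrt{h})$ to the optimal $\Omega(2^h)$, and
  it gives examples with a bound exponential in the number of clauses. As
  by-products we prove two conjectures of Gwynne and Kullmann, separating
  $\PC_{k+1}$ from $\WC_k$ and $\UC_k$ from $\PC_k$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In Knowledge Compilation a boolean function is translated, once, into a form in
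which many later queries are cheap (see \cite{DM02}). For conjunctive normal forms
(clause-sets) the central query is whether a given clause is entailed. Storing all
prime implicates reduces this query to a look-up, but can take much space. In
\cite{Val94} the class $\UC$ was introduced, where unit-clause propagation answers
the query, and it was shown to be exponentially more succinct. The hierarchies
$\UC_k \subseteq \WC_k$ of \cite{GK14} continue in this direction. Up to
subsumption, level $0$ consists of the sets of all prime implicates. Level $1$ is
$\UC$, and the higher levels admit stronger forms of resolution. A third hierarchy
$\PC_k$ generalises the propagation-complete clause-sets of \cite{BM12}.

\subsection{Comparing the levels}
\label{sec:introcomp}

Auxiliary variables are not allowed in this report. Classes are compared by the
following relation from \cite{GK13}:

\begin{defi}\label{def:nosim}
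  For classes $\mathcal{C}, \mathcal{C}'$ of clause-sets we write
  $\mathcal{C}' \nosim \mathcal{C}$ if there are $F_n \in \mathcal{C}$ with $n$
  variables, computable in time $n^{O(1)}$, which have no equivalent clause-sets in
  $\mathcal{C}'$ with $n^{O(1)}$ literal occurrences.
\end{defi}

The main result of \cite{GK13}, Theorem 6.14 there (appearing first in
\cite{GK13a}), is $\WC_k \nosim \UC_{k+1}$ for all $k \in \NNZ$. Its witnesses are
clause-sets $F_h \in \UC_{k+1}$ with $\Theta(h^{k+1})$ variables and clauses, built
from ``extremal trees'', for which every equivalent in $\WC_k$ has
$\Omega(2^h/\sqrt{h})$ clauses. The proof describes the prime implicates of $F_h$
by means of minimal premise sets and the structure of minimal unsatisfiability. It
then finds a large matching in a ``trigger hypergraph'' from a Sperner-type family
of sets of leaves.

Short proofs are known for the first two levels. The case $k=0$ is in \cite{Val94}.
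For $k=1$, Ku\v{c}era and Savick\'y \cite[Subsection 4.2]{KS20} give q-Horn
clause-sets of linear size whose equivalents in $\UC_1 = \WC_1$ are exponential, and
q-Horn clause-sets lie in $\UC_2$ by \cite{GK14}. For general $k$ we know of no
proof other than the original one.

\subsection{Climbing one level}
\label{sec:introidea}

From \cite{GK13} we keep the tree clause-sets, which go back to \cite{SST08}, and
the ``trigger'' idea: a refutation at level $k$ cannot start without a clause of
length at most $k$. So a lower bound amounts to defeating every small set of
implicates by an inconsistent partial assignment which leaves only long clauses.

The new step is that such assignments can be combined. Let a variable $v$ choose
between two variable-disjoint clause-sets. Take a defeating assignment for each,
leaving at least $k \ge 1$ literals per clause, and do not assign $v$. An implicate
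which contains $v$ or $\ol v$ keeps that literal and $k$ more. Any other implicate
has to be valid on both sides, and so keeps $2k$ literals. Thus $k$ has become
$k+1$, with no loss in the size bound. What is left is level $0$, where one only
has to count prime implicates.

\subsection{Overview on results}

Section \ref{sec:prelim} fixes the notation. Sections \ref{sec:switch} and
\ref{sec:sep} contain the whole proof of the separation, and use no result from the
literature. Section \ref{sec:pc} adds two applications. The main results are:
\begin{enumerate}
\item Theorem \ref{thm:step} is the induction step just sketched.
\item Theorem \ref{thm:sep} is $\WC_k \nosim \UC_{k+1}$. It gives the bound
  $2^{h-k+1}-1$ for the original $F_h$, and the bound $2^m-1$ for examples with
  $2^k m$ clauses.
\item Theorem \ref{thm:wcpc} is $\WC_k \nosim \PC_{k+1}$ (Conjecture 6.15 in
  \cite{GK13}).
\item Theorem \ref{thm:pcuc} is $\PC_k \nosim \UC_k$ for $k \ge 1$ (Conjecture 8.2
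  in \cite{GK13}, where the cases $k \le 1$ are settled).
\end{enumerate}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Clause-sets}

A clause is a finite set of literals without a complementary pair, and a clause-set
$F$ is a finite set of clauses, read as a CNF. The empty clause is $\bot$, and the
empty clause-set is $\top$. We write $\var(F)$ for the set of variables of $F$,
$n(F)$ for their number, and $c(F)$ for the number of clauses. For a partial
assignment $\vp$, the \emph{instance} $\vp * F$ results from deleting the satisfied
clauses and the falsified literals. The assignment of $\ve \in \set{0,1}$ to a
single literal $x$ is $\pao{x}{\ve}$.

A clause entailed by $F$ is an \emph{implicate} of $F$. The inclusion-minimal
implicates are the \emph{prime implicates}, and they form the clause-set $\prc(F)$.

\subsection{The classes $\UC_k$ and $\WC_k$}

All trees are full binary trees. A tree $T$ is either \emph{trivial} (a single
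leaf), or has two subtrees $T_0, T_1$ below its root. The \emph{Horton--Strahler
number} $\hs(T)$ is $0$ in the first case. In the second case it is the maximum of
$\hs(T_0)$ and $\hs(T_1)$, plus $1$ if these two are equal. So for non-trivial $T$:
\begin{equation}\label{eq:hs}
  \hs(T) \le k \iff
  \text{one subtree has $\hs \le k$ and the other has $\hs \le k-1$.}
\end{equation}
A \emph{refutation} of $F$ is a resolution tree deriving $\bot$ from clauses of $F$.

\begin{defi}\label{def:classes}
  Consider $k \in \NNZ$. A clause-set belongs to $\UC_k$ if each of its
  unsatisfiable instances has a refutation $R$ with $\hs(R) \le k$. It belongs to
  $\WC_k$ if each of its unsatisfiable instances has a refutation in which every
  resolution step has a parent clause of length at most $k$.
\end{defi}
Remarks:
\begin{enumerate}
\item Both classes are closed under taking instances, and grow with $k$.
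\item Definition \ref{def:nosim} asks for exactly $n$ variables. We reach this by
  padding with unit-clauses on new variables, which preserves membership in
  $\UC_k$. Size lower bounds are preserved too, since setting the new variables to
  true turns an equivalent of the padded clause-set into an equivalent of the
  original one, within the same class.
\end{enumerate}

\section{Switches and tree clause-sets}
\label{sec:switch}

All our tree clause-sets are built by one operation. Subsection \ref{sec:sw}
determines its effect on implicates and on refutations, and Subsection
\ref{sec:trees} iterates it. The facts in this section are known: the operation is
Shannon expansion, Lemma \ref{lem:upper} is the usual splitting argument
\cite{Ku99}, and for Lemma \ref{lem:tree} see \cite{SST08,GK13}.

\subsection{Switching between two clause-sets}
\label{sec:sw}

\begin{defi}\label{def:sw}
  For variable-disjoint clause-sets $F_0, F_1$ and a variable $v$ occurring in
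  neither, the \textbf{switch} is
  \[
    \sw_v(F_0,F_1) := \set{C \cup \set{v} : C \in F_0} \cup
                      \set{C \cup \set{\ol v} : C \in F_1}.
  \]
  For any clause $C$ and $\ve \in \set{0,1}$, let $C_\ve$ be the set of literals of
  $C$ with variable in $\var(F_\ve)$.
\end{defi}

Let $F := \sw_v(F_0,F_1)$ in this subsection. We have $\pao{v}{\ve} * F = F_\ve$,
and so $F$ is unsatisfiable iff both $F_0$ and $F_1$ are. If $\vp$ assigns $v$, then
$\vp * F$ is an instance of $F_0$ or $F_1$, and otherwise
$\vp * F = \sw_v(\vp * F_0, \vp * F_1)$. Implicates split in the same way:

\begin{lem}\label{lem:split}
  Consider an implicate $C$ of $F$. If $\ol v \notin C$, then $C_0$ is an implicate
  of $F_0$. If $v \notin C$, then $C_1$ is an implicate of $F_1$.
\end{lem}
\begin{proof}
  Suppose $\ol v \notin C$, and that some assignment to $\var(F_0)$ satisfies $F_0$
  and falsifies $C_0$. Extend it by setting $v$ and all remaining literals of $C$
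  to $0$. The extension satisfies $F$ and falsifies $C$, a contradiction. The second
  assertion is symmetric.
\end{proof}

A switch costs at most one level of the UC-hierarchy:

\begin{lem}\label{lem:upper}
  Let $k \ge 1$. If one of $F_0, F_1$ is in $\UC_k$ and the other is in $\UC_{k-1}$,
  then $F \in \UC_k$.
\end{lem}
\begin{proof}
  For instances of $F_0$ or $F_1$ there is nothing to show. Any other unsatisfiable
  instance of $F$ is the switch of unsatisfiable instances of $F_0$ and $F_1$. Take
  their refutations as given by the hypothesis. Add $v$ to all clauses of the first
  and $\ol v$ to all clauses of the second, resolve the roots $\set{v}$ and
  $\set{\ol v}$, and apply \eqref{eq:hs}.
\end{proof}

\subsection{Tree clause-sets}
\label{sec:trees}

\begin{defi}\label{def:tree}
  The \textbf{tree clause-set} $F(T)$ is $\set{\set{u}}$ for trivial $T$, and
  $\sw_v(F(T_0),F(T_1))$ otherwise. Every node of $T$ uses its own variable $u$
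  resp.\ $v$.
\end{defi}

So $F(T)$ has one clause per leaf, consisting of the literals on the path to that
leaf and the variable of the leaf. This is the doped clause-set
$\mathrm{D}(\mathrm{F}^1(T))$ of \cite{GK13}. It is satisfied by setting all
leaf variables to true.

\begin{lem}\label{lem:tree}
  If $T$ has $m$ leaves, then $F(T)$ has $m$ clauses, $2m-1$ variables and $2^m-1$
  prime implicates, and $F(T) \in \UC_{\hs(T)}$.
\end{lem}
\begin{proof}
  We use induction on $T$, the trivial tree being clear. The numbers of clauses and
  variables are immediate, and membership in $\UC_{\hs(T)}$ follows from
  \eqref{eq:hs} and Lemma \ref{lem:upper}. Now consider the clauses
  \[
    A \cup \set{v}, \quad B \cup \set{\ol v}, \quad A \cup B
    \qquad \text{for } A \in \prc(F(T_0)),\ B \in \prc(F(T_1)).
  \]
  They are implicates of $F(T)$, and by Lemma \ref{lem:split} every implicate
  contains one of them. None contains another, as all $A, B$ are non-empty. So they
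  are the prime implicates. If $T_\ve$ has $m_\ve$ leaves and $p_\ve := 2^{m_\ve}-1$,
  then their number is $p_0 + p_1 + p_0 p_1 = 2^{m_0+m_1} - 1$.
\end{proof}

\section{Separating $\UC_{k+1}$ from $\WC_k$}
\label{sec:sep}

Subsection \ref{sec:trigger} shows that a switch lifts lower bounds by one level.
Subsection \ref{sec:thick} supplies trees on which this can be done $k$ times, and
Subsection \ref{sec:main} draws the conclusion.

\subsection{Trigger sets}
\label{sec:trigger}

We use a variant of the transversal number of the trigger hypergraph from
\cite[Subsection 6.1]{GK13}:

\begin{defi}\label{def:trigger}
  A \textbf{$k$-trigger set} for $F$ is a finite set $P$ of implicates of $F$ such
  that $\vp * P$ contains a clause of length at most $k$ whenever $\vp * F$ is
  unsatisfiable. The least size of such a set is $t_k(F)$.
\end{defi}

The minimum exists, since $\prc(F)$ is a $k$-trigger set for every $k$.

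\begin{lem}\label{lem:trigger}
  Consider a clause-set $F$.
  \begin{enumerate}
  \item If $F' \in \WC_k$ is equivalent to $F$, then $c(F') \ge t_k(F)$.
  \item $t_0(F) \ge |\prc(F)|$.
  \end{enumerate}
\end{lem}
\begin{proof}
  A refutation of $\vp * F'$ either is the single clause $\bot$, or has a step both
  of whose parents belong to $\vp * F'$. Hence $F'$ is a $k$-trigger set for $F$.
  For Part 2, let $\vp$ falsify precisely the literals of a prime implicate $C$. A
  $0$-trigger set contains an implicate falsified by $\vp$, and this can only be
  $C$.
\end{proof}

The following is the heart of the proof:

\begin{thm}\label{thm:step}
  For $F = \sw_v(F_0,F_1)$ and $k \ge 1$ we have
  \[ t_k(F) \ge \min\bigl(t_{k-1}(F_0),\, t_{k-1}(F_1)\bigr). \]
\end{thm}
\begin{proof}
  Let $P$ be a set of implicates of $F$ whose size is below this minimum, and let
  \[
    P_0 := \set{C_0 : C \in P,\ \ol v \notin C}, \qquad
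    P_1 := \set{C_1 : C \in P,\ v \notin C}.
  \]
  By Lemma \ref{lem:split}, $P_\ve$ consists of implicates of $F_\ve$. It is too
  small to be a $(k-1)$-trigger set. So there is a partial assignment $\vp_\ve$,
  which we may restrict to $\var(F_\ve)$, such that $\vp_\ve * F_\ve$ is
  unsatisfiable and all clauses of $\vp_\ve * P_\ve$ have length at least $k$.

  Let $\vp := \vp_0 \cup \vp_1$. Then $\vp * F$ is unsatisfiable, and $v$ is
  unassigned. Consider $C \in P$ not satisfied by $\vp$.
  \begin{itemize}
  \item If $v \in C$, then $C$ keeps $v$ and at least $k$ literals of $C_0 \in P_0$.
  \item If $\ol v \in C$, then $C$ keeps $\ol v$ and at least $k$ literals of
    $C_1 \in P_1$.
  \item Otherwise $C$ keeps at least $k$ literals of each of $C_0 \in P_0$ and
    $C_1 \in P_1$.
  \end{itemize}
  As $2k \ge k+1$, all clauses of $\vp * P$ are longer than $k$. Thus $P$ is not a
  $k$-trigger set for $F$.
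\end{proof}

\subsection{Thick trees}
\label{sec:thick}

\begin{defi}\label{def:thick}
  A tree is \textbf{$(0,m)$-thick} if it has at least $m$ leaves. For $k \ge 1$ it
  is \textbf{$(k,m)$-thick} if it is non-trivial and both subtrees are
  $(k-1,m)$-thick.
\end{defi}

\begin{lem}\label{lem:thick}
  If $T$ is $(k,m)$-thick, then every $F' \in \WC_k$ equivalent to $F(T)$ has
  $c(F') \ge 2^m - 1$.
\end{lem}
\begin{proof}
  By Part 1 of Lemma \ref{lem:trigger} it suffices to show $t_k(F(T)) \ge 2^m-1$.
  For $k=0$ this is Part 2 together with Lemma \ref{lem:tree}, and the induction
  step is Theorem \ref{thm:step}.
\end{proof}

\begin{examp}\label{exp:B}
  Let $B_{0,m}$ be a tree with $m$ leaves in which every inner node has a leaf as a
  child, and let $B_{k,m}$ have two copies of $B_{k-1,m}$ as its subtrees. Then
  $B_{k,m}$ is $(k,m)$-thick, has $2^k m$ leaves, and $\hs(B_{k,m}) \le k+1$.
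\end{examp}

These trees already give the separation. To recover the statement of \cite{GK13} for
its own examples, we check that they are thick as well. Let $\alpha(s,h)$ be the
largest number of leaves of a tree with Horton--Strahler number at most $s$ and
height at most $h$. Call the trees attaining this number \emph{$(s,h)$-maximal}. The
\emph{extremal trees} of Horton--Strahler number $s$ and height $h$ in \cite{GK13}
are, by definition, $(s,h)$-maximal.

\begin{lem}\label{lem:extremal}
  We have $\alpha(s,h) = \sum_{i=0}^{s} \binom{h}{i}$. For $s \ge k+1$ and $h \ge k$,
  every $(s,h)$-maximal tree is $(k,h-k+1)$-thick.
\end{lem}
\begin{proof}
  Clearly $\alpha(0,h) = \alpha(s,0) = 1$. For $s,h \ge 1$ an $(s,h)$-maximal tree
  is non-trivial, and by \eqref{eq:hs} its subtrees are $(s,h-1)$-maximal and
  $(s-1,h-1)$-maximal, in some order. So
  $\alpha(s,h) = \alpha(s,h-1) + \alpha(s-1,h-1)$, and the formula follows from
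  Pascal's rule. Thickness follows by induction on $k$. For $k=0$ we have
  $\alpha(s,h) \ge h+1$, and for $k \ge 1$ both subtrees are $(k-1,h-k+1)$-thick by
  the induction hypothesis.
\end{proof}

For $h \ge s \ge 1$ the formula shows that lowering $s$ or $h$ lowers $\alpha(s,h)$.
So the maximal trees attain both bounds, and are precisely the extremal trees.

\subsection{The separation}
\label{sec:main}

\begin{thm}\label{thm:sep}
  For every $k \in \NNZ$ we have $\WC_k \nosim \UC_{k+1}$. More precisely:
  \begin{enumerate}
  \item For $m \ge 1$, the clause-set $F(B_{k,m}) \in \UC_{k+1}$ has $2^k m$ clauses
    and $2^{k+1}m-1$ variables, and every equivalent $F' \in \WC_k$ has
    $c(F') \ge 2^m-1$.
  \item For $h \ge k+1$ let $T$ be an extremal tree of Horton--Strahler number $k+1$
    and height $h$, and let $F_h := F(T)$. Then $F_h \in \UC_{k+1}$, both $n(F_h)$
    and $c(F_h)$ are $\Theta(h^{k+1})$ for fixed $k$, and every equivalent
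    $F' \in \WC_k$ has $c(F') \ge 2^{h-k+1}-1$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Apply Lemmas \ref{lem:tree} and \ref{lem:thick} to the trees of Example
  \ref{exp:B} resp.\ Lemma \ref{lem:extremal}. For Definition \ref{def:nosim} and
  $n \ge 2^{k+1}$, take $m := \lfloor n/2^{k+1} \rfloor$ in Part 1 and pad to $n$
  variables. For smaller $n$ take $n$ unit-clauses.
\end{proof}

For fixed $k$, Part 2 is optimal up to a constant factor:

\begin{lem}\label{lem:tight}
  If $\hs(T) \le k+1$ and $T$ has height at most $h$, then $F(T)$ has an equivalent
  in $\UC_k$, on the same variables, with at most $2^{h+1}$ clauses.
\end{lem}
\begin{proof}
  If $k=0$ or $T$ is trivial, then $T$ has at most $h+1$ leaves, and we take
  $\prc(F(T)) \in \UC_0$. Otherwise, by \eqref{eq:hs} and induction on $h$, the
  clause-sets of the two subtrees have equivalents in $\UC_k$ and $\UC_{k-1}$, in
  some order, with at most $2^h$ clauses each. Their switch is in $\UC_k$ by Lemma
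  \ref{lem:upper}.
\end{proof}

\section{Separations involving $\PC_k$}
\label{sec:pc}

The same examples also locate the PC-hierarchy. Let $k \ge 1$. A literal $x$ over
$\var(G)$ is \emph{forced} for $G$ if $\pao{x}{0} * G$ is unsatisfiable. It is
\emph{$k$-forced} if $\pao{x}{0} * G$ has a refutation $R$ with $\hs(R) \le k-1$. We
use two standard facts from \cite{Ku99,Ku04,GK14}. First, generalised unit-clause
propagation $\rk_k$ is the reduction which sets $k$-forced literals to true until
none is left. Second, $\UC_k \subseteq \WC_k$ for all $k \in \NNZ$.

By definition, $F \in \PC_k$ if $\rk_k(G)$ has no forced literal for any instance
$G$ of $F$. Since $\rk_k(G)$ is again an instance of $F$, this says:
\begin{quote}
  \emph{Every instance of $F$ which has a forced literal has a $k$-forced literal.}
\end{quote}
This property is preserved by taking instances and by padding with unit-clauses.

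\begin{lem}\label{lem:swpc}
  For $k \in \NNZ$ and $F_0, F_1 \in \UC_k$ we have $\sw_v(F_0,F_1) \in \PC_{k+1}$.
\end{lem}
\begin{proof}
  In an instance of $F_0$ or $F_1$ every forced literal is $(k+1)$-forced. Any other
  instance has the form $\sw_v(G_0,G_1)$, with $G_\ve$ an instance of $F_\ve$. If
  some $G_\ve$ is unsatisfiable, then $v$ or $\ol v$ is $(k+1)$-forced. If both are
  satisfiable, then no literal is forced, because $v$ can take either value, and
  the variables on the side not chosen are unconstrained.
\end{proof}

\begin{thm}\label{thm:wcpc}
  For every $k \in \NNZ$ we have $\WC_k \nosim \PC_{k+1}$.
\end{thm}
\begin{proof}
  For $k \ge 1$, the clause-set $F(B_{k,m})$ is the switch of two members of $\UC_k$.
  So it is in $\PC_{k+1}$ by Lemma \ref{lem:swpc}, and Theorem \ref{thm:sep} applies.

  For $k=0$ we use a well-known example (compare \cite[Example 6.10]{GK13}):
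  \[
    G := \set{\set{v_1,u_1}, \dots, \set{v_m,u_m}, \set{\ol{v_1},\dots,\ol{v_m}}}.
  \]
  The $2^m$ clauses $\set{x_1,\dots,x_m}$ with $x_i \in \set{\ol{v_i},u_i}$ are
  implicates of $G$. They are prime, since the model with $(v_j,u_j) = (0,1)$ and
  $(v_i,u_i) = (1,0)$ for $i \ne j$ satisfies only $x_j$. By Lemma
  \ref{lem:trigger}, every equivalent in $\WC_0$ has at least $2^m$ clauses.

  It remains to show $G \in \PC_1$. An instance containing a unit-clause, or
  containing $\bot$ and some variable, has a $1$-forced literal. In any other
  instance with variables, all clauses have length at least $2$. Such an instance
  can be satisfied without using a prescribed variable $v_i$ or $u_i$: satisfy the
  negative clause (if present) by some $\ol{v_j}$ with $j \ne i$, the $i$-th binary
  clause (if present) by its other variable, and every further clause
  $\set{v_l,u_l}$ by $u_l$. So no literal is forced.
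\end{proof}

For the next separation we add one new literal to all clauses, a device used for
$k=1$ in \cite[Subsection 4.1]{KS20} (see also \cite{BM12}):

\begin{thm}\label{thm:pcuc}
  For every $k \ge 1$ we have $\PC_k \nosim \UC_k$.
\end{thm}
\begin{proof}
  Let $F := F(B_{k-1,m}) \in \UC_k$ and $F^+ := \sw_z(F,\top)$. By Lemma
  \ref{lem:upper} we have $F^+ \in \UC_k$. Consider an equivalent $F' \in \PC_k$.
  Every assignment making $z$ true satisfies $F^+$, and so all clauses of $F'$
  contain $z$. The clause-set $P := \pao{z}{0} * F'$ is equivalent to $F$.

  Suppose that $\vp * P$ is unsatisfiable, where we may assume that $\vp$ does not
  assign $z$. Then $z$ is the only forced literal of $\vp * F'$. So it is
  $k$-forced, that is, $\vp * P$ has a refutation $R$ with $\hs(R) \le k-1$. Hence
  $P \in \UC_{k-1} \subseteq \WC_{k-1}$, and Theorem \ref{thm:sep} gives
  $c(F') = c(P) \ge 2^m-1$.
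\end{proof}

\section{Conclusion and open problems}
\label{sec:open}

By Theorems \ref{thm:wcpc} and \ref{thm:pcuc}, every step of the chain
$\UC_0 \subset \PC_1 \subset \UC_1 \subset \PC_2 \subset \cdots$ gains exponentially
in succinctness. Conjecture 1.2 in \cite{GK13} says that the inclusions between the
classes $\PC_k, \UC_k, \WC_k$ are the only simulations between them. The cases not
settled here concern the simulation of $\WC_j$ by $\UC_k$ or $\PC_k$ for
$2 \le j \le k$. They would all follow from $\UC_k \nosim \WC_2$ for every $k$.
Trigger sets cannot show this, because they bound the size in $\WC_k$ just as they
do in $\UC_k$.

We also do not address the strong form of that conjecture, which admits auxiliary
variables. There the clauses of a representation need not be implicates of the given
function, and so Lemma \ref{lem:split} does not apply to them.

\begin{thebibliography}{10}

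\bibitem{BM12}
L.~Bordeaux and J.~Marques-Silva.
Knowledge compilation with empowerment.
In \emph{SOFSEM 2012}, LNCS 7147. Springer, 2012.

\bibitem{DM02}
A.~Darwiche and P.~Marquis.
A knowledge compilation map.
\emph{Journal of Artificial Intelligence Research}, 17:229--264, 2002.

\bibitem{Val94}
A.~del Val.
Tractable databases: How to make propositional unit resolution complete through
compilation.
In \emph{KR'94}, pages 551--561, 1994.

\bibitem{GK13a}
M.~Gwynne and O.~Kullmann.
Towards a theory of good SAT representations.
arXiv:1302.4421, 2013.

\bibitem{GK13}
M.~Gwynne and O.~Kullmann.
Trading inference effort versus size in CNF Knowledge Compilation.
arXiv:1310.5746, 2013.

\bibitem{GK14}
M.~Gwynne and O.~Kullmann.
Generalising unit-refutation completeness and SLUR via nested input resolution.
\emph{Journal of Automated Reasoning}, 52:31--65, 2014. arXiv:1204.6529.

\bibitem{KS20}
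P.~Ku\v{c}era and P.~Savick\'y.
Bounds on the size of PC and URC formulas.
\emph{Journal of Artificial Intelligence Research}, 69:1395--1420, 2020.
arXiv:2001.00819.

\bibitem{Ku99}
O.~Kullmann.
Investigating a general hierarchy of polynomially decidable classes of CNF's based
on short tree-like resolution proofs.
ECCC Report TR99-041, 1999.

\bibitem{Ku04}
O.~Kullmann.
Upper and lower bounds on the complexity of generalised resolution and generalised
constraint satisfaction problems.
\emph{Annals of Mathematics and Artificial Intelligence}, 40:303--352, 2004.

\bibitem{SST08}
R.~H. Sloan, B.~Sz\"or\'enyi and G.~Tur\'an.
On $k$-term DNF with the largest number of prime implicants.
\emph{SIAM Journal on Discrete Mathematics}, 21:987--998, 2008.
Also ECCC Report TR05-023.

\end{thebibliography}

\end{document}
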